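# A direct proof of Sznitman's coupling of free field level sets and random interlacements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sznitman proved that raising the level of the Gaussian free field on a cable graph from $a\ge 0$ to $a+\rho$ has the same effect, in law, as deleting the clusters hit by independent random interlacements at level $a\rho+\rho^2/2$. His proof rests on a signed isomorphism theorem. We give a short proof by a Gaussian change of mean and bounded convergence. It uses no isomorphism theorem, no loop soup and no strong Markov property of the field. Stated for bounded clusters, the result needs no assumption on the transient graph. We also give a direct analytic proof of the strict eigenvalue inequality on regular trees that Sznitman deduced from his coupling, and extend it to negative levels.

## 1. Introduction

### Setting and statements

Consider a connected, locally finite, transient weighted graph with vertex set $E$ and weights $c_{x,y}$. Its cable graph $\widetilde E$ is obtained by replacing each edge $\{x,y\}$ by a compact interval, or *cable*, of length $(2c_{x,y})^{-1}$. Let $g$ be the Green function of $\widetilde E$, which is symmetric and continuous. The Gaussian free field $\varphi$ is the continuous centered Gaussian field on $\widetilde E$ with covariance $g$.

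Let $\mathcal I^u\subseteq\widetilde E$ be the interlacement set at level $u>0$, independent of $\varphi$. It is the open set on which the interlacement local time is positive. Restricting $\varphi$ and $\mathcal I^u$ to $E$ gives the discrete free field and discrete random interlacements.

As in [S16], distances and boundedness refer to the metric that gives every cable length one. Closed bounded sets are then compact. Call a set *simple* if it is a nonempty finite union of closed subintervals of cables, points being allowed. As in [S19], the open subsets $O$ of $\widetilde E$ carry the $\sigma$-algebra generated by the events $\{K\subseteq O\}$ with $K$ simple. These events form a $\pi$-system, so their probabilities determine the law of a random open set.

For $h\in\mathbb R$, let $B^h$ be the union of the bounded components of $\{\varphi>h\}$.

**Theorem 1.** *Let $a\in\mathbb R$ and $\rho>0$ be such that $u=a\rho+\rho^2/2>0$. Then $B^{a+\rho}$ has the same law as the union of the components of $B^a$ that do not meet $\mathcal I^u$.*

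This gives the main theorem of [S19].

**Corollary 2** ([S19, Theorem 1.1]). *Assume that almost surely all components of $\{\varphi>0\}$ are bounded. Let $a\ge0$, $\rho>0$ and $u=a\rho+\rho^2/2$. Let $O$ be the union of the components of $\{\varphi>a\}$ that do not meet $\mathcal I^u$.*

*(i) The set $\{\varphi>a+\rho\}$ has the same law as $O$.*

*(ii) The set $\{x\in E:\varphi_x>a+\rho\}$ has the same law as $O\cap E$.*

*(iii) Given $\varphi|_E$, open the edges $\{x,y\}$ independently of each other and of $\mathcal I^u$, with probabilities*
$$1-e^{-2c_{x,y}(\varphi_x-a)_+(\varphi_y-a)_+}.$$
*Let $W$ be the union of the open clusters of the vertices of $\mathcal I^u\cap E$. Then $\{x\in E:\varphi_x>a+\rho\}$ is stochastically dominated by $\{x\in E:\varphi_x>a\}\setminus W$.*

These are statements (1.9)–(1.11) of [S19]. That paper makes a further assumption on $g(x,x)$, its condition (1.5), which we do not need. The other principal result of [S19], its Theorem 2.1, is treated in Section 4.

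### Previous work

Sznitman deduces Corollary 2 from the signed isomorphism theorem [S16, Theorem 2.4]. That theorem is the last step in a chain of four results:

1. the generalized second Ray–Knight theorem [EKMRS];
2. its version for random interlacements [S12];
3. Lupu's extension to cable graphs [L16];
4. the identification of the signs in [S16], which applies the strong Markov property to approximations of the unbounded components of $\{\varphi<\sqrt{2u}\}$.

Drewitz, Prévost and Rodriguez [DPR22] gave another proof of the signed isomorphism, using loop soups and finite-volume approximation. Their proof already removes the assumption on $g(x,x)$. I know of no earlier proof of Corollary 2 that avoids the isomorphism. Recent work also obtains this description of the level sets from it; see [DPR26, Appendix B].

The closest result proved without an isomorphism is [DPR23, Theorem 1.1], which has precursors in [LW18] and [DW20]. It computes the Laplace transform of the capacity of the bounded cluster of one point, on any transient graph and at any real level. Apart from its use of closed level sets, it is the case of identity (3) below in which $K$ is a single point. Its proof derives differential formulas in the level from the strong Markov property and a sweeping identity, and then integrates them.

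### What is new

The main contribution is the proof. We observe that Theorem 1 amounts to the capacity identity (3) for all simple sets $K$. We then prove that identity by comparing the two levels directly, without conditioning on a random set and without differentiating. So even for one point the argument needs less than that of [DPR23].

Two ingredients are borrowed. Shifting the field by the equilibrium potential of each possible cluster, and summing over clusters, was used for the discrete field by Panagiotis and Severo [PS22, Section 2]. Covering a random set by small cells is classical; see [R82] and [S16, Remark 1.2]. Here a cutoff keeps the resulting density at most $1$, and as the cells shrink the density converges exactly to the probability that the interlacements avoid the cluster.

Section 4 supplies the direct analytic proof of the eigenvalue inequality that [S19] records as unknown, and extends the inequality from $a\ge0$ to all $a\in\mathbb R$.

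## 2. Three standard facts

For a finitely supported measure $\mu$ on $\widetilde E$, write
$$\langle\mu,f\rangle=\sum_z\mu(z)f(z),\qquad G\mu=\sum_z\mu(z)\,g(\cdot,z).$$

**(P) Equilibrium measure.** *Every simple set $A$ has an equilibrium measure $e_A\ge0$, carried by the finite set $\partial A$, whose potential $h_A=Ge_A$ is continuous and equals $1$ on $A$. Its total mass is $\operatorname{cap}(A)$.*

This is discrete potential theory. Insert the endpoints of the intervals of $A$ as new vertices, which changes neither the cable graph nor $g$. Take the usual equilibrium measure of the finite set of vertices in $A$. Its potential is the probability of hitting $A$. A vertex in the interior of $A$ has all its neighbours in $A$, so it carries no mass.

**(V) Vacancy formula.** *For every simple set $A$,*
$$\mathbb P[\mathcal I^u\cap A=\emptyset]=e^{-u\operatorname{cap}(A)}.$$

This is the property that characterizes the interlacement set: the number of trajectories that hit $A$ is Poisson with mean $u\operatorname{cap}(A)$. See [L16, Section 6] and [DPR22, Section 2.5] for the construction, and [DPR23, Section 1] for this formula.

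**(S) Gaussian shift.** *For every finitely supported $\mu$ and every measurable set $\mathcal F$ of continuous functions on $\widetilde E$,*
$$\mathbb P[\varphi-G\mu\in\mathcal F]=\mathbb E\Big[\mathbf 1\{\varphi\in\mathcal F\}\,e^{-\langle\mu,\varphi\rangle-\frac12\langle\mu,G\mu\rangle}\Big].$$

This is the elementary case of the Cameron–Martin formula. Indeed, let $m$ be any finitely supported signed measure. Under the weighted law on the right, $e^{\langle m,\varphi\rangle}$ has mean $\exp(\frac12\langle m,Gm\rangle-\langle m,G\mu\rangle)$, which is the Laplace transform of $\varphi-G\mu$.

## 3. The coupling

### Proof of Theorem 1

Fix a simple set $K$, and put
$$\delta=a+\rho/2=u/\rho>0,\qquad \psi=\varphi-a.$$
For a continuous function $f$ on $\widetilde E$, let $U(f)$ be the union of the components of $\{f>0\}$ that meet $K$. This set is open, and $f=0$ on its boundary. Define
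$$\mathcal D=\{f:\ f>0\text{ on }K\text{ and }U(f)\text{ is bounded}\}.$$

If $f>0$ on $K$, then $U(f)$ has finitely many components, because $K$ does. Hence
$$K\subseteq B^h\iff\varphi-h\in\mathcal D.$$
For $f\in\mathcal D$ the closure $C(f)$ of $U(f)$ is simple, since a connected set meets each cable in at most two intervals.

**Step 1: cover the cluster by cells.** Cut every cable into $n$ equal closed cells. For $f\in\mathcal D$, let $A_n(f)$ be the union of the cells that meet $U(f)$. It is a simple set containing $C(f)$, and it has only countably many possible values $A$. Put
$$\mathcal D_n=\{f\in\mathcal D:\ f\ge-\delta\text{ on }A_n(f)\},\qquad
\mathcal D_{n,A}=\{f\in\mathcal D_n:\ A_n(f)=A\}.$$

*Membership of $f$ in $\mathcal D_{n,A}$ depends only on $f|_A$.* Indeed, suppose that $f\in\mathcal D_{n,A}$ and that a continuous $f'$ equals $f$ on $A$. Then $f'$ is positive on $U(f)\supseteq K$ and vanishes on $\partial U(f)$. So $U(f')=U(f)$, and therefore $f'\in\mathcal D_{n,A}$.

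**Step 2: shift the field.** By (P), the functions $\psi-\rho$ and $\psi-\rho h_A$ agree on $A$. Using Step 1, and then (S) with $\mu=\rho e_A$, we get
$$
\begin{aligned}
\mathbb P[\psi-\rho\in\mathcal D_{n,A}]
&=\mathbb P[\psi-\rho h_A\in\mathcal D_{n,A}]\\
&=\mathbb E\Big[\mathbf 1\{\psi\in\mathcal D_{n,A}\}\,e^{-\rho\langle e_A,\varphi\rangle-\frac{\rho^2}{2}\operatorname{cap}(A)}\Big].
\end{aligned}
$$
Since $\varphi+\rho/2=\psi+\delta$, the exponent equals $-\rho\langle e_A,\psi+\delta\rangle$. Summing over $A$ gives
$$
\mathbb P[\psi-\rho\in\mathcal D_n]=\mathbb E\Big[\mathbf 1\{\psi\in\mathcal D_n\}\,e^{-\rho\langle e_{A_n(\psi)},\,\psi+\delta\rangle}\Big].\tag{1}
$$
By the definition of $\mathcal D_n$, the integrand lies in $[0,1]$.

**Step 3: shrink the cells.** Fix $f\in\mathcal D$, and write $U,C,A_n$ for $U(f),C(f),A_n(f)$. Each point of $A_n\setminus U$ lies in a cell that meets both $U$ and its complement. It is therefore within distance $1/n$ of $\partial U$, where $f=0$ and $h_C=1$. By uniform continuity on the compact set $A_1\supseteq A_n$,
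$$\sup_{A_n\setminus U}\big(|f|+|h_C-1|\big)\longrightarrow0.$$

This has two consequences. First, $f\in\mathcal D_n$ for all large $n$. Thus $\mathbf 1_{\mathcal D_n}\to\mathbf 1_{\mathcal D}$ pointwise.

Second, $(f+\delta)/h_C$ tends to $\delta$ uniformly on $\partial A_n\subseteq A_n\setminus U$, the set that carries $e_{A_n}$. By the symmetry of $g$ and the inclusion $C\subseteq A_n$,
$$\langle e_{A_n},h_C\rangle=\langle e_C,h_{A_n}\rangle=\operatorname{cap}(C).$$
As $e_{A_n}\ge0$, it follows that
$$\langle e_{A_n},f+\delta\rangle\longrightarrow\delta\operatorname{cap}(C).\tag{2}$$

Since $\rho\delta=u$, bounded convergence on both sides of (1) gives
$$
\mathbb P[K\subseteq B^{a+\rho}]=\mathbb E\Big[\mathbf 1\{K\subseteq B^a\}\,e^{-u\operatorname{cap}(C(\psi))}\Big].\tag{3}
$$

**Step 4: identify the right side.** Let $O$ be the union of the components of $B^a$ that miss $\mathcal I^u$. Then $K\subseteq O$ if and only if $K\subseteq B^a$ and $\mathcal I^u$ misses $U(\psi)$. Since $\mathcal I^u$ is open, it misses $U(\psi)$ if and only if it misses the closure $C(\psi)$.

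By independence and (V), the right side of (3) is therefore $\mathbb P[K\subseteq O]$. This holds for every simple $K$, so $B^{a+\rho}$ and $O$ have the same law. $\square$

*Measurability.* For each $z$, the set $\{f:z\in U(f)\}$ is open under locally uniform convergence: it says that $f>0$ on some compact path from $z$ to $K$. Whether $U(f)$ meets a given cell, or meets the open set $\mathcal I^u$, can be tested on the countably many rational points of the cables. Hence $A_n$ and all the events above are measurable, and so is $\operatorname{cap}(C(f))$, by (2).

### Proof of Corollary 2

For $h\ge0$, each component of $\{\varphi>h\}$ lies in a component of $\{\varphi>0\}$. So $B^h=\{\varphi>h\}$ almost surely, and (i) is Theorem 1. Intersecting with $E$ gives (ii).

For (iii) we argue as in [S19]. Call an edge open if $\varphi>a$ on its whole cable. Given $\varphi|_E$, the restrictions of $\varphi$ to the cables are independent Brownian bridges with variance $2$ per unit length. This is the usual construction of the cable field [L16].

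By the reflection principle, such a bridge of length $\ell$ with endpoint values $s,t$ stays above $a$ with probability $1-e^{-(s-a)_+(t-a)_+/\ell}$. With $\ell=(2c_{x,y})^{-1}$, the open edges thus have the law prescribed in (iii).

If $x\in W$ and $\varphi_x>a$, then a path in $\{\varphi>a\}$, possibly of length zero, joins $x$ to $\mathcal I^u$. So $x\notin O$. Therefore
$$O\cap E\subseteq\{x\in E:\varphi_x>a\}\setminus W,$$
and (iii) follows from (ii). $\square$

## 4. The eigenvalue inequality on regular trees

Let $d\ge2$, put $\kappa=(d-1)^2/d$, and let $\nu$ be the centered Gaussian law with variance $d/(d^2-1)$. Following [S16, (0.9)], let $\lambda_h$ be the norm of the operator on $L^2([h,\infty),\nu)$ with kernel
$$\frac{d^2}{\sqrt{d^2-1}}\exp\Big(-\frac{x^2}{2d}+xy-\frac{y^2}{2d}\Big).\tag{4}$$
This is $d$ times the Ornstein–Uhlenbeck kernel with correlation $e^{-t}=1/d$. (The subscript "$t=1/d$" in (0.5) of the preprint of [S19] is to be read in this sense.) The critical level for level set percolation on the $(d+1)$-regular tree is characterized by $\lambda_{h_*}=1$ [S16].

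Sznitman proved the following inequality for $a\ge0$ in [S19, Theorem 2.1], using Corollary 2(iii). He had proved the non-strict version with $a=0$ in [S16], also by coupling. The proof below is independent of Section 3, although it too is a shift.

**Theorem 3.** *For all $a\in\mathbb R$ and $\rho>0$,*
$$\lambda_{a+\rho}<\lambda_a\,e^{-\kappa(a\rho+\rho^2/2)}.$$
*Equivalently, $h\mapsto\lambda_he^{\kappa h^2/2}$ is strictly decreasing on $\mathbb R$.*

*Proof.* Multiplication by the square root of the density of $\nu$ is an isometry from $L^2(\nu)$ onto $L^2(dx)$. Since $\kappa=d+d^{-1}-2$, it turns (4) into
$$k(x,y)=\frac{d^{3/2}}{\sqrt{2\pi}}\exp\Big(-\frac{(x-y)^2}{2}-\frac{\kappa}{4}(x^2+y^2)\Big).$$
Thus $\lambda_h=\|T_h\|>0$, where $T_h$ is the operator with kernel $k$ on $L^2([h,\infty),dx)$. It is compact, because $k\in L^2(\mathbb R^2)$.

Put $u=a\rho+\rho^2/2$ and $w(x)=e^{-\kappa\rho(x-a)/2}$. Expanding the squares gives
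$$k(x+\rho,y+\rho)=e^{-\kappa u}\,w(x)\,k(x,y)\,w(y).$$
Translating $[a+\rho,\infty)$ to $[a,\infty)$ therefore yields
$$\lambda_{a+\rho}=e^{-\kappa u}\,\|wT_aw\|.$$
The compact operator $wT_aw$ attains its norm at some unit vector $f$. Since $0<w<1$ on $(a,\infty)$,
$$\|wT_aw\|=\|wT_a(wf)\|\le\lambda_a\|wf\|<\lambda_a.\qquad\square$$
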